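\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setenumerate{label={\rm (\alph*)}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,{\rm d}}

\begin{document}

\title{Leray--Hopf solutions without exceptional times for generic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

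\begin{abstract}
Leray--Hopf solutions of the three--dimensional Navier--Stokes system satisfy the energy inequality starting from almost every time. It is a long--standing question whether some solution satisfies it starting from every time. We give a positive answer for generic driving forces. For any initial velocity of finite energy, there is a residual set of forces for which a global Leray--Hopf solution obeys the energy inequality between any two times and is strongly right--continuous in $L^2$. Genericity refers to the $C^\infty$ topology on the torus, or to the $L^2_tL^2_x$ topology on the torus or a bounded domain. No smallness is assumed. The solutions are selected from a minimal closed family of trajectories that can be restarted at singular times. The question for a prescribed force, in particular for the zero force, remains open.
\end{abstract}

\maketitle
\tableofcontents

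\section{Introduction}
\label{I}

The velocity $u=u(t,x)$ and the pressure $p=p(t,x)$ of a viscous incompressible fluid driven by a force $f$ obey the \emph{Navier--Stokes system}
\begin{equation}\label{I1}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0,\qquad u(0,\cdot)=u_0,
\end{equation}
with $\nu>0$. The fluid occupies either the flat torus $Q=\T$, or a smooth bounded domain $Q\subset\mathbb{R}^3$ on whose boundary $u$ vanishes.

Since the work of Leray \cite{Ler} and Hopf \cite{Hop}, every $u_0$ of finite energy is known to generate a global weak solution which is weakly continuous in $L^2$ and satisfies the \emph{energy inequality}
\begin{equation}\label{I2}
\frac12\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\D\tau\le\frac12\|u(s)\|^2+\int_s^t(f,u)\D\tau\quad\mbox{for all }t\ge s,
\end{equation}
for $s=0$ and for \emph{almost every} $s>0$. The remaining times $s$ are called \emph{exceptional}. They are exactly the times at which $u$ is not strongly right--continuous, see e.g.\ Foias, Rosa and Temam \cite{FRT}. At an exceptional time a part of the kinetic energy is missing from the velocity field, and it reappears immediately afterwards. The natural question is whether at least one solution is free of such times.

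The question matters for the dynamics, since a solution shifted to an exceptional time is not a Leray--Hopf solution of the new initial value problem. For this reason the selection of Cardona and Kapitanski \cite{CK} has the semigroup property only at non--exceptional times, and the Markov selection of Flandoli and Romito \cite{FR} has the Markov property at almost every time. The generalized semiflow of Ball \cite{Bal} requires an unproved continuity hypothesis.

There are no exceptional times if the solution is strong. However, singularities have recently been constructed for smooth forces, see Lei and Ren \cite{LR} and the references therein. Fursikov \cite{Fur} and Sohr and von Wahl \cite{SW} proved that the forces producing a strong solution are dense in certain weak norms, such as that of $L^q(0,T;H^{-1})$ with $q<4/3$, see also Temam \cite{Tem}. To our knowledge such density is not known in $L^2_tL^2_x$, let alone in $C^\infty$. Lindberg \cite{Lin} obtained the energy equality for generic initial data under the hypothesis of global regularity. A recent preprint of Maremonti and Tartaglione \cite{MT} asserts the existence of a solution satisfying the energy equality outside a null set of times. There, too, \eqref{I2} is stated only for $s$ outside a null set.

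We remove the exceptional times for a generic force. Let $u_0$ be any solenoidal field in $L^2$. We find a residual set of forces, in the $C^\infty$ topology on $\T$ or in the $L^2_tL^2_x$ topology in either geometry, for which \eqref{I1} has a Leray--Hopf solution with the following properties:
\begin{itemize}
\item {\bf Energy inequality from every time.} Inequality \eqref{I2} holds for all $s\ge0$.
\item {\bf Right--continuity.} We have $u(t)\to u(s)$ strongly in $L^2$ as $t\downarrow s$, for all $s\ge 0$. Every time shift of $u$ is again a Leray--Hopf solution.
\item {\bf Stability.} If $f_n\to f$ within the residual set, then $u$ is the limit of solutions driven by $f_n$ that have the two properties above.
\end{itemize}
The result is a generic one. It does not decide the question for any force fixed in advance, such as $f=0$.

Let us explain the difficulty. One exceptional time $s$ is easily removed by restarting the flow from $u(s)$, which discards the hidden energy. Finitely many restarts on each bounded interval make the hidden energy uniformly smaller than a given $\ep$. Each restart, however, changes the future in an uncontrolled way, and new exceptional times may appear in the limit $\ep\to0$. We therefore work with whole families of solutions, and take a family that is minimal among those which are closed and allow restarting. Minimality forces the solutions with small hidden energy to be \emph{dense} in the family, and Baire's theorem replaces the limit $\ep\to0$. The force is perturbed only to join two nearby trajectories on an interval where both are regular. No information on the singularities is needed, and the perturbations are small in $C^\infty$.

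Several ingredients are known. Shrinking a family of solutions while retaining its shift and continuation properties is the method of Krylov \cite{Kry}, in the deterministic form of \cite{CK}. Keeping track of the energy separately from the state, and continuing with a lower energy, are techniques used for the compressible Euler system by Breit, Feireisl and Hofmanov\'a \cite{BFH}. Restarting in order to discard a defect appears in Ilmanen's work on mean curvature flow \cite{Ilm} and in the theory of maximal dissipation surveyed by Feireisl \cite{Fei}. The combination of minimal sets with generic continuity is familiar from topological dynamics, cf.\ Namioka \cite{Nam}. The use of Baire's theorem to pass from a small defect to no defect goes back to Cellina \cite{Cel}, see also De Lellis and Sz\'ekelyhidi \cite{DS}.

Section \ref{W} contains the definitions and the main result. Section \ref{S} collects the required facts on weak and strong solutions. The abstract families of solutions are introduced in Section \ref{A}, and the main result is proved in Section \ref{M}. Consequences and limitations are discussed in Section \ref{C}.

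\section{Set--up and main result}
\label{W}

\subsection{Function spaces}

Let $H$ and $V$ be the usual spaces of solenoidal fields of class $L^2$ and $H^1$, with zero mean if $Q=\T$ and with the standard boundary conditions otherwise. The norm and the scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. With $P$ the Helmholtz projection and $A$ the Stokes operator, system \eqref{I1} becomes
\[
N(u):=\partial_tu+\nu Au+P(u\cdot\nabla u)=f.
\]
We treat two settings simultaneously. Each consists of a space $S$ of regular states and, for compact intervals $J$, of a space $F(J)$ of forces and a space $W(J)$ of regular trajectories:
\begin{itemize}
\item the \emph{smooth setting}, where $Q=\T$ and
\[
S=H\cap C^\infty(\T;\mathbb{R}^3),\qquad F(J)=W(J)=C^\infty(J;S);
\]
\item the \emph{Hilbert setting}, where $Q$ is $\T$ or a smooth bounded domain and
\[
S=V,\qquad F(J)=L^2(J;H),\qquad W(J)=L^2(J;D(A))\cap H^1(J;H).
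\]
\end{itemize}
For $a\ge0$, let $\F_a$ be the separable Fr\'echet space of functions on $[a,\infty)$ that belong to $F(J)$ for every compact $J\subset[a,\infty)$. We put $\F=\F_0$ and write $|f-h|$ for a complete translation invariant metric on $\F$.

A set is \emph{residual} if it contains a countable intersection of dense open sets. Taking solenoidal forces is no restriction: $P$ is a continuous open surjection, so the preimage of a residual set is residual.

\subsection{Leray--Hopf solutions and the energy defect}

Since the force will vary, we regard it as a part of the solution.

\begin{Definition}[Solution]\label{WD1}
Let $I\subset(0,\infty)$ be an open interval. A pair $(u,f)$ is a \emph{solution on $I$} if $f\in\F$, $u\in C_{\rm weak}(I;H)\cap L^2_\loc(I;V)$, the equation $N(u)=f$ holds in $\mathcal{D}'(I;V')$, and
\[
\frac{{\rm d}}{{\rm d}t}\,\frac12\|u\|^2+\nu\|\nabla u\|^2\le(f,u)\quad\mbox{in }\mathcal{D}'(I).
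\]
A solution on $(s,c)$ \emph{starts from} $v\in H$ if $u(t)\to v$ strongly in $H$ as $t\downarrow s$. We then put $u(s)=v$. The set of all $u$ such that $(u,f)$ is a solution on $(s,\infty)$ starting from $v$ is denoted by $\U(s,v,f)$.
\end{Definition}

Thus $\U(s,v,f)$ is the usual set of Leray--Hopf solutions. It is non--empty for all $s\ge0$, $v\in H$ and $f\in\F$, see \cite{CF,RRS,Tem}.

The function $\frac12\|u\|^2$ agrees almost everywhere with a function of locally bounded variation, whose one--sided limits we denote by $E_u(t\pm)$. The energy inequality and weak lower semicontinuity give
\begin{equation}\label{W1}
\frac12\|u(t)\|^2\le E_u(t+)\le E_u(t-)\le E_u(s+)+\int_s^t\big[(f,u)-\nu\|\nabla u\|^2\big]\D\tau\quad\mbox{for }s<t.
\end{equation}
We define the \emph{energy defect}
\[
d_u(t)=E_u(t+)-\frac12\|u(t)\|^2\ge0.
\]
It vanishes almost everywhere, and also at the initial time of a solution starting from some $v$. By \eqref{W1} and weak continuity, the following are equivalent: $d_u(s)=0$; inequality \eqref{I2} holds from $s$; $u$ is strongly right--continuous at $s$. Since $E_u(t+)\to E_u(s+)$ as $t\downarrow s$, we also have
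\begin{equation}\label{W2}
\limsup_{t\downarrow s}d_u(t)\le d_u(s).
\end{equation}

If $(u,f)$ is a solution on $I\ni T$ and $w\in\U(T,u(T),f)$, then following $u$ up to $T$ and $w$ afterwards gives a solution with zero defect at $T$. Indeed, its energy jumps down at $T$ by
\begin{equation}\label{W3}
E_u(T-)-\frac12\|u(T)\|^2\ge d_u(T).
\end{equation}
We call this operation a \emph{restart} at $T$.

\subsection{Main result}

\begin{Theorem}\label{T1}
Consider the smooth setting or the Hilbert setting, and let $u_0\in H$. There are a residual set $\mathcal{R}\subset\F$ and non--empty sets $K_0(f)\subset\U(0,u_0,f)$, $f\in\mathcal{R}$, with the following properties.
\begin{enumerate}
\item Every $u\in K_0(f)$ satisfies the energy inequality \eqref{I2} for all $0\le s\le t<\infty$, and is strongly right--continuous from $[0,\infty)$ to $H$.
\item If $f_n,f\in\mathcal{R}$, $f_n\to f$ and $u\in K_0(f)$, then there are $u_n\in K_0(f_n)$ such that $u_n\to u$ in $L^2(0,T;H)$ and in $C_{\rm weak}([0,T];H)$ for every $T>0$.
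\end{enumerate}
\end{Theorem}

\section{Sequential stability and regular times}
\label{S}

\subsection{Sequential stability}

We say that solutions $(u_n,f_n)$ \emph{converge} to a solution $(u,f)$ on $I$ if $f_n\to f$ in $\F$ and $u_n\to u$ in $L^2(J;H)$ for every compact $J\subset I$. Here $u_n$ need only be defined near $J$ for large $n$.

\begin{Lemma}[Compactness]\label{SL1}
Let $f_n\to f$ in $\F$.
\begin{enumerate}
\item If $(u_n,f_n)$ are solutions on $I$ and $u_n$ is bounded in $L^2_\loc(I;H)$, then a subsequence converges to a solution $(u,f)$ on $I$.
\item If $v_n\to v$ in $H$ and $u_n\in\U(s,v_n,f_n)$, then a subsequence converges to some $u\in\U(s,v,f)$ in $L^2(s,T;H)$ and in $C_{\rm weak}([s,T];H)$ for every $T>s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Locally in time, the energy inequality bounds $u_n$ in $L^\infty H\cap L^2V$, and the equation bounds $\partial_tu_n$ in $L^{4/3}V'$. In case (b) the bounds hold up to $s$. The Aubin--Lions and Arzel\`a--Ascoli theorems give the convergence, and the equation and the energy inequality pass to the limit. In case (b), so does \eqref{I2} from the time $s$. Hence $u$ starts from $v$.
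\end{proof}

\subsection{Regular times}

The operator $N:W(J)\to F(J)$, the evaluations $W(J)\to S$, and multiplication by smooth functions of time are continuous. We use the following classical facts, see \cite{CF,RRS,Tem}. A \emph{strong solution} is one of class $L^2D(A)\cap H^1H$.

\begin{enumerate}[label={\bf (R\arabic*)}]
\item\label{R1} Local existence and smoothing: For $v$ in a bounded subset of $V$ and $f$ in a compact subset of $\F$, strong solutions with value $v$ at time $a$ exist on a common interval $[a,a+\delta]$. They form a bounded subset of $W([a',a+\delta])$ for every $a'\in(a,a+\delta)$. If $v\in S$, the solution belongs to $W([a,a+\delta])$.
\item\label{R2} Continuous dependence: If $u\in W([a,b])$ and $N(u)=f$, then for $(v,h)$ near $(u(a),f)$ in $S\times F([a,b])$ the problem $N(w)=h$, $w(a)=v$ has a solution in $W([a,b])$, which depends continuously on $(v,h)$.
\item\label{R3} Weak--strong uniqueness: A solution starting from $v\in V$ coincides with the strong solution as long as the latter exists.
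\end{enumerate}

A time $t\in I$ is \emph{regular} for $u$ if $u\in W(J)$ for a compact neighbourhood $J$ of $t$. The set $\Reg(u)$ of regular times is open, and $d_u=0$ there. It is dense in $I$ by \ref{R1} and \ref{R3}, because $u(t)\in V$ and $d_u(t)=0$ for almost every $t$. By the same facts, if a solution of class $W([b',b])$ is followed by a solution starting from its value at $b$, and both have the same force $f\in\F$, then $b$ is a regular time of the concatenation.

\begin{Lemma}[Stability of regular times]\label{SL2}
Let $(u_n,f_n)\to(u,f)$ on $(a,b)$, and suppose that $u\in W([a,b])$. Then for every $a'\in(a,b)$ we have $u_n\in W([a',b])$ for large $n$, and $u_n\to u$ in $W([a',b])$.
\end{Lemma}

\begin{proof}
It suffices to find, in any subsequence, a further subsequence with this property. The sequence $u_n$ is bounded in $L^2_\loc((a,b);V)$. By Fatou's lemma there is $t_0\in(a,a')$ such that, along a subsequence, $u_n(t_0)$ is bounded in $V$ and $d_{u_n}(t_0)=0$. By \ref{R1} and \ref{R3}, $u_n$ is bounded in $W(J)$ for some non--degenerate interval $J\subset(t_0,a')$.

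Interpolation with the convergence in $L^2(J;H)$ yields convergence in $L^2(J;V)$, and in the smooth setting in $L^2(J;H^m)$ for all $m$. Thus $u_n(t_1)\to u(t_1)$ in $S$ for some $t_1\in J$, along a subsequence. We conclude by \ref{R2} and \ref{R3} on $[t_1,b]$.
\end{proof}

In particular, a regular time $a$ of the limit is regular for $u_n$ if $n$ is large, and $u_n(a)\to u(a)$ in $S$.

\subsection{Steering}

For $a>0$ put $X_a=S\times\F_a$. If $a\in\Reg(u)$, we write
\[
x_a(u,f)=\big(u(a),f|_{[a,\infty)}\big)\in X_a .
\]
For $\delta,\delta'>0$ there is a continuous linear extension operator
\[
\mathcal{E}:W([a,a+\delta'])\to W([a-\delta,a+\delta'])
\]
whose values vanish on $[a-\delta,a-\delta/2]$. It is given by reflection in the Hilbert setting and by Seeley's extension \cite{See} in the time variable in the smooth setting, followed by a cut--off. In the same way, the restriction $\F\to\F_a$ has a continuous linear right inverse and is therefore open.

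\begin{Lemma}[Steering]\label{SL3}
Let $(u,f)$ be a solution with $[a-\delta,a]\subset\Reg(u)$, and let $(v_n,h_n)\to x_a(u,f)$ in $X_a$. For large $n$ there are $z_n\in W([a-\delta,a])$ and $f_n\in\F$ such that $N(z_n)=f_n$ on $[a-\delta,a]$,
\[
z_n=u\ \mbox{on }[a-\delta,a-\delta/2],\qquad z_n(a)=v_n,
\]
\[
f_n=f\ \mbox{on }[0,a-\delta/2],\qquad f_n=h_n\ \mbox{on }[a,\infty),
\]
and $z_n\to u$ in $W([a-\delta,a])$, $f_n\to f$ in $\F$.
\end{Lemma}

\begin{proof}
Choose $\delta'>0$ with $[a,a+\delta']\subset\Reg(u)$. By \ref{R2}, the strong solutions $y_n$ with data $(v_n,h_n)$ converge to $u$ in $W([a,a+\delta'])$. Put $z_n=u+\mathcal{E}(y_n-u)$. Define $f_n$ as $f$ on $[0,a-\delta/2]$, as $N(z_n)$ on $[a-\delta,a+\delta']$, and as $h_n$ on $[a,\infty)$. These definitions agree on the overlaps, and $f_n\to f$ by continuity of $N$.
\end{proof}

\section{Abstract setting}
\label{A}

\subsection{Restart systems}

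Let $\G$ be a set of solutions, defined on various open intervals. We denote by $\G(s,v,f)$ the set of those $u\in\U(s,v,f)$ for which $(u,f)\in\G$. The \emph{two sides} of a solution on $I$ at $T\in I$ are its restrictions to $I\cap(0,T)$ and $I\cap(T,\infty)$.

\begin{Definition}[Restart system]\label{AD1}
We call $\G$ a \emph{restart system} if it has the following properties.
\begin{enumerate}[label={\bf (A\arabic*)}]
\item\label{A1} Locality: $\G$ contains every solution all of whose times are regular. It is stable under restriction to open subintervals, and under changes of the force outside the interval of definition. A solution belongs to $\G$ if its two sides at a regular time do.
\item\label{A2} Closedness: Limits of elements of $\G$ belong to $\G$.
\item\label{A3} Existence: $\G(s,v,f)\ne\emptyset$ for all $s\ge0$, $v\in H$, $f\in\F$.
\item\label{A4} Generic restart: There are residual sets $C_a\subset X_a$, indexed by the rational $a>0$, with the following property. Let $(u,f)$ be a solution on $I$, let $T\in I$ satisfy $d_u(T)=0$, and let the two sides at $T$ belong to $\G$. If
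\[
x_a(u,f)\in C_a\quad\mbox{for all rational }a\in\Reg(u)\mbox{ with }a<T,
\]
then $(u,f)\in\G$.
\end{enumerate}
\end{Definition}

The set of all solutions is a restart system, with $C_a=X_a$. We record two consequences of the axioms.

First, an element of $\G$ can be \emph{prolonged} from any regular time $b$: we keep it up to $b$ and then follow an element of $\G(b,u(b),f)$. The result belongs to $\G$ by \ref{A1}.

Second, by Lemma \ref{SL1} and \ref{A2}, the sets $\G(s,v,f)$ are compact in $L^2_\loc([s,\infty);H)$ and depend upper semicontinuously on $(v,f)$. By \ref{A1} they depend on $f$ only through $f|_{[s,\infty)}$. Fort's theorem \cite{For} states that an upper semicontinuous map with non--empty compact values in a metric space is lower semicontinuous at the points of a residual set. Hence
\begin{equation}\label{A5}
C_a^*=\big\{x\in X_a\ \big|\ (v,h)\mapsto\G(a,v,h)\mbox{ is lower semicontinuous at }x\big\}
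\end{equation}
is residual in $X_a$.

\subsection{Minimal systems}

\begin{Proposition}\label{AP1}
Every restart system contains a restart system that is minimal with respect to inclusion.
\end{Proposition}

\begin{proof}
By Zorn's lemma it suffices to show that the intersection $\G$ of a chain $\{\G_i\}$ of restart systems is a restart system. Properties \ref{A1} and \ref{A2} are clear. Property \ref{A3} holds because the sets $\G_i(s,v,f)$ are nested, non--empty and compact.

Let $J$ be a bounded open interval with rational endpoints. The solutions on $J$ form a subspace of the separable metrizable space $L^2_\loc(J;H)\times\F$, in which the trace of each $\G_i$ is closed. By the Lindel\"of property, there are countably many indices $i_1,i_2,\dots$ such that $\bigcap_n\G_{i_n}$ and $\G$ have the same trace for every such $J$. By \ref{A1} and \ref{A2}, a solution on $I$ belongs to $\G_i$ if and only if its restrictions to all such $J\subset I$ do. Therefore $\G=\bigcap_n\G_{i_n}$. Thus \ref{A4} holds, with $C_a$ the intersection of the residual sets associated with the systems $\G_{i_n}$.
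\end{proof}

\section{Selection of right--continuous solutions}
\label{M}

We describe two ways of extracting a restart subsystem from a restart system $\G$. The first retains the solutions that persist on open sets of data. The second retains the limits of solutions with small defect. A minimal system is unchanged by both.

\subsection{Robust solutions}

\begin{Definition}[Robustness]\label{MD1}
Let $(u,f)$ be a solution on $I$, let $a\in\Reg(u)$, and let $c\in I$, $c>a$. We say that $(u,f)$ is \emph{robust on $[a,c]$}, relative to $\G$, if for every $\ep>0$ there are
\begin{itemize}
\item $g\in\F$ with $g=0$ on $[0,a]$ and $|g|<\ep$,
\item an open neighbourhood $O$ of $(u(a),f+g)$ in $S\times\F$,
\end{itemize}
such that for every $(v,h)\in O$ there is $(w,h)\in\G$ on $(a,c)$, starting from $v$, with $\|w-u\|_{L^2(a,c;H)}<\ep$.

We denote by $\G^r$ the set of elements of $\G$ that are robust on all such intervals $[a,c]$.
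\end{Definition}

By \ref{A1}, robustness on $[a,c]$ depends only on the restrictions of $u$ and $f$ to $[a,c]$.

\begin{Lemma}\label{ML1}
Let $(u,f)$ be a solution on $I$, let $a\in\Reg(u)$, and let $c\in I$, $c>a$. Each of the following conditions implies that $(u,f)$ is robust on $[a,c]$.
\begin{enumerate}
\item $[a,c]\subset\Reg(u)$.
\item $(u,f)$ is robust on $[a,b]$ and on $[b,c]$ for some regular $b\in(a,c)$.
\item $(u,f)\in\G$ and $x_a(u,f)\in C_a^*$.
\item $(u_n,f_n)\to(u,f)$ on $I$, and for every rational $a'\in\Reg(u)\cap(a,c)$ the solution $(u_n,f_n)$ is robust on $[a',c]$ for all large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This follows from \ref{R2} and \ref{A1}, with $g=0$.

(b) Given $\ep$, take $g_2$, $O_2$ for the interval $[b,c]$ and the tolerance $\ep/2$. Fix $b'\in(a,b)$ with $[b',b]\subset\Reg(u)$. By Lemma \ref{SL2} there is $\eta\in(0,\ep/2)$ such that every solution $(w,h)$ on $(a,b)$ with $\|w-u\|_{L^2(a,b;H)}<\eta$ and $|h-f|<2\eta$ satisfies
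\[
w\in W([b',b]),\qquad (w(b),h+g_2)\in O_2 .
\]
Take $g_1$, $O_1$ for $[a,b]$ and the tolerance $\eta$, and shrink $O_1$ so that $|h-f|<2\eta$ on it.

For $(v,h)\in O_1$, let $w$ be the corresponding solution on $(a,b)$. As $g_2=0$ on $[0,b]$, we have $(w,h+g_2)\in\G$. Continue $w$ on $(b,c)$ by the solution associated with $(w(b),h+g_2)\in O_2$. The time $b$ is regular for the concatenation, which therefore belongs to $\G$. Thus $g=g_1+g_2$ and $O=O_1+(0,g_2)$ have the required properties.

(c) After prolonging $u$ from a regular time larger than $c$, we may assume that its restriction to $(a,\infty)$ belongs to $\G(a,u(a),f)$. Lower semicontinuity gives the claim, with $g=0$.

(d) Choose a rational $a'\in(a,c)$ with $[a,a']\subset\Reg(u)$. Let $\chi$ be a smooth function of time equal to $0$ near $(-\infty,a]$ and to $1$ near $[a',\infty)$. Put $w_n=u+\chi(u_n-u)$, and let $h_n$ equal $f$ on $[0,a]$, $N(w_n)$ on $[a,a']$, and $f_n$ on $[a',\infty)$.

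By Lemma \ref{SL2}, for large $n$ the pair $(w_n,h_n)$ is a solution near $[a,c]$ which is regular on $[a,a']$. Moreover, $h_n\to f$ in $\F$ and $w_n\to u$ in $L^2(a,c;H)$. By (a) and (b), $(w_n,h_n)$ is robust on $[a,c]$. Take $n$ large, and let $g_n$, $O$ correspond to $(w_n,h_n)$ and the tolerance $\ep/2$. Since $w_n(a)=u(a)$, the choice $g=h_n-f+g_n$ and the same $O$ work for $(u,f)$ and $\ep$.
\end{proof}

\begin{Proposition}\label{MP1}
If $\G$ is a restart system, then so is $\G^r$.
\end{Proposition}

\begin{proof}
We check the four properties.
\begin{itemize}
\item For \ref{A1}, only the gluing at a regular time $b$ needs an argument. Choose $b'<b<b''$ with $[b',b'']\subset\Reg(u)$, and cut a given interval $[a,c]$ at those of the points $b'$, $b''$ that lie in its interior. Each piece lies in $[b',b'']$ or strictly on one side of $b$. Lemma \ref{ML1}(a),(b) applies.

\item Property \ref{A2} follows from Lemmas \ref{SL2} and \ref{ML1}(d).

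\item We verify \ref{A4} with the sets $C_a\cap C_a^*$. A solution satisfying the hypotheses belongs to $\G$. If $T$ is regular, it belongs to $\G^r$ by \ref{A1}. Otherwise, we only have to consider intervals $[a,c]$ with $a<T\le c$. Choose a rational $a'>a$ with $[a,a']\subset\Reg(u)$, so that $a'<T$. The solution is robust on $[a,a']$ by Lemma \ref{ML1}(a), on $[a',c]$ by (c), and hence on $[a,c]$ by (b).

\item It remains to prove \ref{A3}. Fix $s,v,f$, a number $\eta>0$, and rationals $a_1<\dots<a_m$ larger than $a_0:=s$. We construct $h$ with $|h-f|<\eta$ and $w\in\G(s,v,h)$ such that, for each $j\geq 1$,
\begin{equation}\label{M1}
a_j\notin\Reg(w),\quad\mbox{or}\quad (w,h)\mbox{ is robust on }[a_j,c]\mbox{ for all }c>a_j .
\end{equation}
Start with $h=f$ and any $w\in\G(s,v,f)$, and suppose that \eqref{M1} has been achieved for $j<i$. If $a_i\notin\Reg(w)$, we do nothing. Otherwise choose $\delta>0$ with $a_i-\delta>a_{i-1}$ and $[a_i-\delta,a_i]\subset\Reg(w)$. The set $C^*_{a_i}$ is dense. By Lemma \ref{SL3}, we can steer the solution to a point of $C^*_{a_i}$ at time $a_i$, changing the force by less than $\eta/m$. After $a_i$ we continue by means of \ref{A3} for $\G$.

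The new solution belongs to $\G$ by \ref{A1}, and it is robust on every $[a_i,c]$ by Lemma \ref{ML1}(c). It is regular on $[a_i-\delta,a_i]$, and nothing has changed before $a_i-\delta/2$. By Lemma \ref{ML1}(a),(b), property \eqref{M1} persists for $j<i$. This completes the construction.

Now enumerate the rationals in $(s,\infty)$. Apply the construction to the first $m$ of them, arranged in increasing order, with $\eta=1/m$. A subsequence of the resulting solutions converges to $(u,f)$ with $u\in\G(s,v,f)$. A rational regular time of $u$ is eventually regular along this subsequence. By \eqref{M1} and Lemma \ref{ML1}(d), $(u,f)\in\G^r$. \qedhere
\end{itemize}
\end{proof}

\subsection{Solutions with small defect}

In a system consisting of robust solutions, the condition on $x_a$ in \ref{A4} can be met by a small change of the force.

\begin{Lemma}\label{ML2}
Let $\G$ be a restart system with $\G=\G^r$. Given $b>0$, $v\in S$, $f\in\F$ and $\eta>0$, there are $h\in\F$ and $w\in\G(b,v,h)$ such that $h=f$ on $[0,b]$, $|h-f|<\eta$, and
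\begin{equation}\label{M2}
x_a(w,h)\in C_a\quad\mbox{for all rational }a\in\Reg(w).
\end{equation}
\end{Lemma}

\begin{proof}
The set
\[
Z=\big\{(w,h)\ \big|\ h=f\mbox{ on }[0,b],\ w\in\G(b,v,h)\big\}
\]
is closed in $L^2_\loc([b,\infty);H)\times\F$ and contains a point with $h=f$. By Baire's theorem it suffices to show that \eqref{M2} holds on a residual subset of $Z$. For this it is enough to prove that
\[
B=\big\{(w,h)\in Z\ \big|\ a\in\Reg(w),\ x_a(w,h)\notin D\big\}
\]
is nowhere dense, for every rational $a>b$ and every dense open $D\subset X_a$. By Lemma \ref{SL2}, $B$ is relatively closed in the open set $\{a\in\Reg(w)\}$. So we only need to show that $B$ has empty interior.

Let $(w,h)\in B$. Robustness on $[a,a+n+1]$ with tolerance $1/n$ provides $g_n$ and $O_n$. The image of $O_n$ in $X_a$ is open, so it contains points of $D$ arbitrarily close to the image of $(w(a),h+g_n)$. Choose such points, and prolong the corresponding solutions from regular times larger than $a+n$. We obtain $(v_n,h_n)\in D$ and $w_n\in\G(a,v_n,h_n)$ with
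\[
(v_n,h_n)\to x_a(w,h),\qquad w_n\to w\ \mbox{in }L^2_\loc([a,\infty);H).
\]
Apply Lemma \ref{SL3} with $a-\delta>b$. Following first $w$, then $z_n$, and then $w_n$, we obtain elements of $Z\setminus B$ that converge to $(w,h)$.
\end{proof}

\begin{Proposition}\label{MP2}
Let $\G$ be a restart system with $\G=\G^r$. Given $s\ge0$, $v\in H$, $f\in\F$ and $\ep>0$, there are $h\in\F$ and $w\in\G(s,v,h)$ such that $|h-f|\le\ep$ and $d_w\le\ep$ on $[s,\infty)$.
\end{Proposition}

\begin{proof}
We construct forces $f^k$, solutions $u^k\in\G(s,v,f^k)$ and times $T_k$ such that
\[
d_{u^k}\le\ep\ \mbox{on }[s,T_k],\qquad d_{u^k}(T_k)=0 .
\]
Start with $T_0=s$, $f^0=f$ and any $u^0\in\G(s,v,f)$.

By \eqref{W2} there is a regular time $b>T_k$ of $u^k$ with $d_{u^k}<\ep$ on $[T_k,b]$. Using Lemma \ref{ML2}, replace $u^k$ after $b$ by a solution satisfying \eqref{M2}, whose force $f^{k+1}$ equals $f^k$ on $[0,b]$ and obeys $|f^{k+1}-f^k|<2^{-k-1}\ep$. The concatenation $\tilde u$ belongs to $\G(s,v,f^{k+1})$.

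If $d_{\tilde u}<\ep$ on $(b,\infty)$, the proof is finished. Otherwise put
\[
T_{k+1}=\inf\{t>b\ |\ d_{\tilde u}(t)\ge\ep\}.
\]
Then $T_{k+1}>b$ because $b$ is regular, and $d_{\tilde u}(T_{k+1})\ge\ep$ by \eqref{W2}. Let $u^{k+1}$ be a restart of $\tilde u$ at $T_{k+1}$ by an element of $\G(T_{k+1},\tilde u(T_{k+1}),f^{k+1})$. Its restriction to $(b,\infty)$ belongs to $\G$ by \eqref{M2} and \ref{A4}. Hence $u^{k+1}\in\G(s,v,f^{k+1})$ by \ref{A1}, which completes the inductive step.

Suppose that the process never stops. The forces $f^k$ converge to some $h$ with $|h-f|\le\ep$. By \eqref{W3}, the energy of $u^k$ jumps down by at least $\ep$ at each of $T_1,\dots,T_k$. The energy inequality then gives
\[
k\ep\le\frac12\|v\|^2+\sup_{[s,T_k]}\|u^k\|\int_s^{T_k}\|f^k\|\D\tau,\qquad
\sup_{[s,T_k]}\|u^k\|\le\|v\|+2\int_s^{T_k}\|f^k\|\D\tau .
\]
Consequently $T_k\to\infty$. As $(u^j,f^j)=(u^k,f^k)$ on $[s,T_k]$ for $j\ge k$, the limit $(w,h)$ has the required properties.
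\end{proof}

\subsection{Approximable solutions}

\begin{Definition}[Approximability]\label{MD2}
We denote by $\G^d$ the set of those $(u,f)\in\G$, defined on $I$, with the following property. For every bounded open interval $J$ with $\overline J\subset I$ there are $(u_n,f_n)\in\G$ on $J$ such that $(u_n,f_n)\to(u,f)$ on $J$ and $\sup_Jd_{u_n}\to0$.
\end{Definition}

The next lemma is the key point. An approximation can be inserted between two regular times without any effect on the past or on the future.

\begin{Lemma}[Replacement]\label{ML3}
Let $(u,f)\in\G$ be defined on $I$, let $a<b$ be regular times, and suppose that the restriction of $(u,f)$ to an open interval containing $[a,b]$ belongs to $\G^d$. For every $\ep>0$ there is $(w,h)\in\G$ on $I$ which coincides with $(u,f)$ outside a compact subset of $(a,b)$ and satisfies
\[
\|w-u\|_{L^2(a,b;H)}+|h-f|<\ep,\qquad d_w\le\ep\ \mbox{on }[a,b].
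\]
\end{Lemma}

\begin{proof}
Let $(u_n,f_n)$ be as in Definition \ref{MD2}, for some $J\supset[a,b]$. Choose disjoint intervals $J_1=[a,a+\delta]$ and $J_2=[b-\delta,b]$ contained in $\Reg(u)$, and $\chi\in C_c^\infty(a,b)$ equal to $1$ near $[a+\delta,b-\delta]$. Put
\[
w_n=u+\chi(u_n-u),\qquad
h_n=\begin{cases}f&\mbox{outside }[a,b],\\ N(w_n)&\mbox{on }J_1\cup J_2,\\ f_n&\mbox{on }[a+\delta,b-\delta].\end{cases}
\]
By Lemma \ref{SL2}, $u_n\to u$ in $W$ on compact neighbourhoods of $J_1$ and $J_2$. Hence $h_n\in\F$ for large $n$, and $h_n\to f$. The pair $(w_n,h_n)$ consists of five pieces belonging to $\G$, glued at regular times, so it belongs to $\G$. Its defect vanishes on $J_1\cup J_2$ and equals $d_{u_n}$ in between. Take $n$ large.
\end{proof}

Applying the lemma infinitely often, we can cross a restart time.

\begin{Lemma}[Continuation]\label{ML4}
Let $(u,f)\in\G$ be defined on $I\ni T$. If $d_u(T)=0$ and the two sides at $T$ belong to $\G^d$, then $(u,f)\in\G^d$.
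\end{Lemma}

\begin{proof}
Fix $\ep>0$ and a bounded open interval $J$ with $\overline J\subset I$. Choose regular times
\[
a_0<a_1<\dots<T<\dots<b_1<b_0,\qquad a_j\to T,\quad b_j\to T,\qquad J\subset(a_0,b_0).
\]
For $j=0,1,\dots$, apply Lemma \ref{ML3} on $[a_j,a_{j+1}]$ and on $[b_{j+1},b_j]$, with tolerance $2^{-j-2}\ep$. The modifications have disjoint supports. After finitely many of them we have an element of $\G$, and these elements form a Cauchy sequence in $L^2_\loc(I;H)\times\F$. By Lemma \ref{SL1}(a) and \ref{A2}, they converge to some $(w,h)\in\G$ with
\[
\|w-u\|_{L^2(J;H)}+|h-f|\le\ep,\qquad d_w\le\ep\ \mbox{on }J\setminus\{T\}.
\]
Near each $b_j$ the solutions $w$ and $u$ coincide and are regular. Thus $w(T)=u(T)$ by weak continuity, and
\[
E_w(T+)=\lim_{j\to\infty}\frac12\|w(b_j)\|^2=\lim_{j\to\infty}\frac12\|u(b_j)\|^2=E_u(T+).
\]
Hence $d_w(T)=d_u(T)=0$. As $\ep$ is arbitrary, $(u,f)\in\G^d$.
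\end{proof}

\begin{Proposition}\label{MP3}
If $\G$ is a restart system with $\G=\G^r$, then $\G^d$ is a restart system.
\end{Proposition}

\begin{proof}
Lemma \ref{ML4} transfers the gluing in \ref{A1}, and property \ref{A4} with the same sets $C_a$, from $\G$ to $\G^d$. Regular solutions belong to $\G^d$ because their defect is zero, and stability under restriction is clear. If $f$ is changed to $f'$ outside $I$, we replace the approximating forces $f_n$ by $f_n+f'-f$. This proves \ref{A1}.

Property \ref{A2} follows by a diagonal argument, since convergence on a fixed $J$ is metrizable. For \ref{A3}, apply Proposition \ref{MP2} with $\ep=1/n$ and pass to a limit by Lemma \ref{SL1}(b).
\end{proof}

\subsection{The category argument}

The defect at a fixed time is not upper semicontinuous with respect to the solution. We therefore express its vanishing by means of averages. For $u\in\U(0,v,f)$ and rationals $0<p<q$, put
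\[
G(t)=\frac12\|u(t)\|^2-\int_0^t(f,u)\D\tau,\qquad
\Phi_{p,q}(u,f)=\frac1{q-p}\int_p^qG(t)\D t-\min_{0\le s\le p}G(s).
\]

\begin{Lemma}\label{ML5}
The functionals $\Phi_{p,q}$ have the following properties.
\begin{enumerate}
\item They are upper semicontinuous on the closed subset $\{(v,f,u)\ |\ u\in\U(0,v,f)\}$ of $H\times\F\times L^2_\loc([0,\infty);H)$.
\item If $d_u\le\ep$ on $[0,p]$, then $\Phi_{p,q}(u,f)\le\ep$.
\item If $\Phi_{p,q}(u,f)\le0$ for all rational $0<p<q$, then $d_u\equiv0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The average of $G$ is continuous. By Lemma \ref{SL1}(b), a convergent sequence converges also in $C_{\rm weak}([0,p];H)$. Thus $G(s)$ is lower semicontinuous jointly in $s$ and in the solution, and its minimum over $[0,p]$ is lower semicontinuous. This proves (a).

By \eqref{W1}, $G(t)\le G(s)+d_u(s)$ for $s<t$, which gives (b). For (c), fix $s$ and let $p,q\downarrow s$ with $s<p<q$. The averages of $G$ over $(p,q)$ are at most $G(s)$, and they converge to $G(s)+d_u(s)$.
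\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\G$ be a minimal restart system, given by Proposition \ref{AP1}. Proposition \ref{MP1} yields $\G=\G^r$, and then Proposition \ref{MP3} yields $\G=\G^d$. Put
\[
K(f)=\G(0,u_0,f),\qquad Z_0=\{(u,f)\ |\ u\in K(f)\}\subset L^2_\loc([0,\infty);H)\times\F ,
\]
and let $\pi:Z_0\to\F$ be the projection. By Fort's theorem, $K$ is lower semicontinuous at the points of a residual set $\mathcal{C}\subset\F$. By Lemma \ref{ML5}(a), the countably many sets
\[
U=U_{p,q,k}=\{(u,f)\in Z_0\ |\ \Phi_{p,q}(u,f)<1/k\},\qquad k\in\mathbb{N},
\]
are open in $Z_0$.

\medskip\noindent\emph{Step 1.} We claim that if $f\in\mathcal{C}$, $u\in K(f)$, and $\W$ is an open neighbourhood of $(u,f)$ in $Z_0$, then
\begin{equation}\label{M3}
f\in\overline{\operatorname{int}\pi(\W\cap U)} .
\end{equation}
We may shrink $\W$ so that $\pi(\W)$ lies in any given neighbourhood of $f$. It is therefore enough to show that $\pi(\W\cap U)$ has non--empty interior.

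Fix $\ep\in(0,1/k)$. By \eqref{W2}, there are regular times $a<p<b$ of $u$ with $d_u\le\ep$ on $[0,a]$. Since $\G=\G^d$, Lemma \ref{ML3} provides $(w,h)\in\W$ which coincides with $(u,f)$ near $[0,a]$ and satisfies $d_w\le\ep$ on $[0,b]$. By Lemma \ref{ML5}(b), $(w,h)\in\W\cap U$. Choose $c>b$ and $\eta>0$ such that $\W\cap U$ contains every $(w',h')\in Z_0$ with
\begin{equation}\label{M4}
\|w'-w\|_{L^2(0,c;H)}<2\eta,\qquad|h'-h|<2\eta .
\end{equation}
Since $\G=\G^r$, the solution $(w,h)$ is robust on $[a,c+1]$. Let $g$ and $O\ni(u(a),h+g)$ correspond to the tolerance $\eta$.

For $f'$ near $f$ put
\[
h'=f'+(h-f)+g ,
\]
so that $h'=f'$ on $[0,a]$. We use the lower semicontinuity of $K$ at $f$ and Lemma \ref{SL2}. For all $f'$ in a sufficiently small open neighbourhood of $f$, we have $|h'-h|<2\eta$ and there is $u'\in K(f')$ with
\[
\|u'-u\|_{L^2(0,a;H)}<\eta,\qquad a\in\Reg(u'),\qquad(u'(a),h')\in O .
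\]
Follow $u'$ up to $a$, continue by the solution associated with $(u'(a),h')\in O$, and prolong from a regular time in $(c,c+1)$. By \ref{A1} this gives $w'\in K(h')$, and \eqref{M4} holds. The forces $h'$ fill an open set, which proves \eqref{M3}.

\medskip\noindent\emph{Step 2.} Let $\W$ run through a countable base of $Z_0$, and let $U$ run through the sets $U_{p,q,k}$. The boundary of an open set is nowhere dense, so
\[
\mathcal{R}=\mathcal{C}\setminus\bigcup_{\W,U}\partial\big(\operatorname{int}\pi(\W\cap U)\big)
\]
is residual. Let $f\in\mathcal{R}$. If a basic set $\W$ meets $K(f)\times\{f\}$, then \eqref{M3} gives $f\in\pi(\W\cap U)$. This means that each set $\{u\in K(f)\ |\ \Phi_{p,q}(u,f)<1/k\}$ is open and dense in the non--empty compact metric space $K(f)$. By Baire's theorem and Lemma \ref{ML5}(c),
\[
K_0(f)=\{u\in K(f)\ |\ d_u\equiv0\}
\]
is dense in $K(f)$. In particular it is non--empty, and its elements satisfy part (a).

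Part (b) follows from the lower semicontinuity of $K$ at $f$, the density of $K_0(f_n)$ in $K(f_n)$, and Lemma \ref{SL1}(b).
\end{proof}

\section{Concluding remarks}
\label{C}

\subsection{A multivalued semiflow}

Let $Y\subset H\times\F$ be the set of data $(v,f)$ for which $\U(0,v,f)$ contains a solution with $d_u\equiv0$. For $(v,f)\in Y$ and $t\ge0$ put
\[
\Sigma_t(v,f)=\big\{\big(u(t),f(t+\cdot)\big)\ \big|\ u\in\U(0,v,f),\ d_u\equiv0\big\}.
\]

\begin{Corollary}\label{CC1}
The set $Y$ is residual in $H\times\F$. For all $(v,f)\in Y$ and all $t_1,t_2\ge0$,
\[
\emptyset\ne\Sigma_{t_1}(v,f)\subset Y,\qquad\Sigma_{t_1+t_2}(v,f)=\Sigma_{t_2}\big(\Sigma_{t_1}(v,f)\big).
\]
Moreover, for $f$ in a residual subset of $\F$, the set $\{v\ |\ (v,f)\in Y\}$ is residual in $H$.
\end{Corollary}

\begin{proof}
By Lemma \ref{ML5}, $Y$ is the projection of a $G_\delta$ subset of a Polish space. It is therefore analytic and has the Baire property, see \cite[Theorem 21.6]{Kec}. By Theorem \ref{T1}, its section over every $v\in H$ is residual. Both statements on residual sets now follow from the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec}. The rest holds because solutions with $d_u\equiv0$ are stable under shifts and under concatenation at arbitrary times.
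\end{proof}

Thus the semigroup identity holds at all times on a residual invariant set, and the velocity is the only state variable besides the force.

\subsection{Local energy inequality}

On the torus the pressure is determined by $-\Delta p=\operatorname{div}\operatorname{div}(u\otimes u)$. Following Caffarelli, Kohn and Nirenberg \cite{CKN}, a solution is \emph{suitable} if
\begin{equation}\label{C1}
\partial_t\frac{|u|^2}{2}+\operatorname{div}\Big[\Big(\frac{|u|^2}{2}+p\Big)u\Big]-\nu\Delta\frac{|u|^2}{2}+\nu|\nabla u|^2\le f\cdot u
\end{equation}
in the sense of distributions.

\begin{Corollary}\label{CC2}
If $Q=\T$, the sets $K_0(f)$ in Theorem \ref{T1} can be chosen to consist of suitable solutions.
\end{Corollary}

\begin{proof}
The proof of Theorem \ref{T1} applies to any minimal restart system. By Proposition \ref{AP1}, it suffices to check that the suitable solutions form a restart system.

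Property \ref{A1} is clear. Convergence of solutions implies, locally in time, strong convergence of $u$ in $L^3$ and of $p$ in $L^{3/2}$, and weak convergence of $\nabla u$ in $L^2$. This gives \ref{A2}. Property \ref{A3} is the existence of suitable solutions, which are obtained by Leray's regularization, cf.\ \cite{CKN,RRS}.

Finally, \ref{A4} holds with $C_a=X_a$. Let $\varphi\ge0$ be a test function, and apply \eqref{C1} on the two sides of $T$. After adding the two inequalities, the boundary terms at $T$ contribute
\[
\operatorname*{ess\,lim}_{t\uparrow T}\frac12\int_{\T}|u|^2\varphi\D x-\operatorname*{ess\,lim}_{t\downarrow T}\frac12\int_{\T}|u|^2\varphi\D x
\]
to the left--hand side. By strong right--continuity, the second limit equals $\frac12\int|u(T)|^2\varphi(T)\D x$. By weak continuity, the first one is at least as large. The contribution is non--negative and may be dropped.
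\end{proof}

\subsection{Scope of the result}

The proof changes the force on arbitrarily short time intervals. It therefore gives no information on a prescribed force, nor on generic time--independent forces, and the original question remains open in those cases. For $f=0$ it shows only that the exceptional times can be avoided by adding a force that is arbitrarily small in $\F$.

The solutions obtained may have singular times, and their energy may jump downwards. We do not claim the energy equality, strong left--continuity, or uniqueness. We also do not know whether the multivalued semiflow of Corollary \ref{CC1} contains a single--valued one.

\end{document}
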